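\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsfonts,amsthm}
\usepackage{mathrsfs}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{main}{Theorem}
\renewcommand{\themain}{\Alph{main}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Sing}{\operatorname{Sing}}
\newcommand{\CR}{\operatorname{CR}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\im}{\operatorname{Im}}
\def\RR{{\mathbb R}}
\def\CC{{\mathbb C}}
\def\ZZ{{\mathbb Z}}
\def\HH{{\mathbb H}}
\def\cG{{\mathcal G}}
\def\cL{{\mathcal L}}
\def\cO{{\mathcal O}}
\def\cR{{\mathcal R}}
\def\cS{{\mathcal S}}
\def\cT{{\mathcal T}}
\def\cU{{\mathcal U}}
\def\cV{{\mathcal V}}
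\def\xX{{\mathscr X}}
\def\vep{\varepsilon}

\title[Komuro expansive flows on closed manifolds]{Komuro Expansive Flows on Closed Manifolds: Robustness and Existence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that a vector field which is $C^1$ robustly Komuro expansive on a closed manifold of dimension at least three has no singularities and is quasi-Anosov. The same holds for kinematic and for rescaling expansivity. This extends Ma\~n\'e's theorem on robust expansivity to the notions that were designed to allow singularities. Without robustness the answer is very different: we show that every closed orientable three-manifold carries a $C^\infty$ Komuro expansive vector field. We also prove that a $C^1$ generic vector field with a singularity is not Komuro expansive.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

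For diffeomorphisms, and for flows without singularities, expansivity on a whole manifold is a rigid property. Ma\~n\'e \cite{Mane} proved that the $C^1$ robustly expansive diffeomorphisms are exactly the quasi-Anosov ones. Moriyasu, Sakai and Sun \cite{MSS} obtained the same description for flows that are expansive in the sense of Bowen and Walters \cite{BW}. In dimension three there are topological restrictions even without robustness. By the work of Inaba and Matsumoto \cite{IM} and of Paternain \cite{Pat}, a closed three-manifold with such a flow has a fundamental group of exponential growth.

The definition of Bowen and Walters rules out singularities on a connected manifold. Komuro \cite{Ko} introduced a weaker definition which allows them, and verified it for the geometric Lorenz attractor. His result was extended to three-dimensional singular-hyperbolic attractors in \cite{APPV}. Wen and Wen \cite{WW} proved a rescaled form of expansivity for multi-singular hyperbolic sets. Recently Pacifico, Yang, Yang and Zheng \cite{PYYZ} showed that all these sets are robustly Komuro expansive. They deduced that, open and densely, star flows are robustly Komuro expansive on the chain recurrent set.

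All of these results concern proper invariant subsets. Much less is known about singular flows that are expansive on the entire manifold. Artigue classified them on surfaces \cite{Ar13} and constructed an example on $S^3$ \cite{Ar15}. He also studied robust kinematic expansivity for vector fields without singularities \cite{Ar16}. To our knowledge, the singular versions of both classical questions have remained open. Which vector fields are robustly expansive? Which three-manifolds carry an expansive flow?

Our first aim is to answer the first question in every dimension $d\ge 3$. Although a singularity can lie in a robustly expansive attractor, we show that it never occurs in a robustly expansive flow on a closed manifold. The analogous fact for robust transitivity is due to Doering \cite{Do} and Vivier \cite{Vi}. Their proofs use a dominated splitting of the whole normal bundle. That tool is not available here, because the stable and unstable spaces of a robustly expansive system need not be complementary \cite{FR}.

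Our second aim is to answer the second question for orientable manifolds. We show that there is no topological restriction at all.

The proof of the robustness theorem starts from the way singularities are treated in \cite[Section~4]{PYYZ}. There, two orbits are compared only when they enter and when they leave a neighborhood of the singularity, and their passage times may be unrelated. The main estimate says that a dominant unstable component at the entrance is still dominant at the exit. We examine the displacement that changes the passage time, along passages that a multi-singular hyperbolic set avoids. It turns out to be the most expanded normal direction at the entrance and the most contracted one at the exit. We take this point of view from \cite{PYYZ}, but none of its estimates. The proof of the existence theorem contains a similar entrance and exit comparison, which works for all passages.

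\subsection{Background}

Throughout, $M$ is a closed connected Riemannian manifold of dimension $d\ge3$, and $\xX^1(M)$ is the space of $C^1$ vector fields on $M$. We write $(f_t)_{t\in\RR}$ for the flow of the vector field under discussion, $\Sing(X)$ for the set of zeros of $X$, and $\CR(X)$ for its chain recurrent set. At a regular point $x$, the normal space $N(x)$ is the orthogonal complement of $X(x)$. The linear Poincar\'e flow $\psi_t:N(x)\to N(f_t(x))$ is $Df_t$ followed by the orthogonal projection.

We use the terminology of \cite{PYYZ}. Each of the four properties below requires that for every $\vep>0$ there be $\delta>0$ for which the given statement holds for all $x,y\in M$.
\begin{itemize}
\item \emph{BW-expansive}: if $\theta:\RR\to\RR$ is continuous, $\theta(0)=0$, and $d(f_t(x),f_{\theta(t)}(y))<\delta$ for all $t$, then $y\in f_{[-\vep,\vep]}(x)$.
\item \emph{Komuro expansive}: if $\theta$ is an increasing homeomorphism of $\RR$, $\theta(0)=0$, and $d(f_t(x),f_{\theta(t)}(y))<\delta$ for all $t$, then $f_{\theta(t_0)}(y)\in f_{[t_0-\vep,t_0+\vep]}(x)$ for some $t_0$.
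\item \emph{Kinematic expansive}: if $d(f_t(x),f_t(y))<\delta$ for all $t$, then $y\in f_{[-\vep,\vep]}(x)$.
\item \emph{Rescaling expansive}: if $\theta$ is continuous and increasing, and $d(f_t(x),f_{\theta(t)}(y))\le\delta|X(f_t(x))|$ for all $t$, then $f_{\theta(t)}(y)\in f_{[t-\vep,t+\vep]}(x)$ for all $t$.
\end{itemize}
The first property implies the second, and the second implies the third. Without singularities, the first, second and fourth are equivalent \cite{BW,Oka,WW}. A property holds \emph{robustly} for $X$ if it holds for every vector field in a $C^1$ neighborhood of $X$.

\begin{definition}
A vector field is \emph{quasi-Anosov} if it has no singularities and $\sup_{t\in\RR}|\psi_t(v)|=\infty$ for every nonzero normal vector $v$.
\end{definition}

By \cite{MSS}, a vector field is quasi-Anosov if and only if it is robustly BW-expansive.

\subsection{Statement of main results}

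The first theorem says that the four classes above have the same $C^1$ interior.

\begin{main}\label{m.robust}
For $X\in\xX^1(M)$ the following are equivalent:
\begin{enumerate}
\item $X$ is robustly Komuro expansive;
\item $X$ is robustly kinematic expansive;
\item $X$ is robustly rescaling expansive;
\item $X$ is quasi-Anosov.
\end{enumerate}
In particular, each of the first three conditions implies $\Sing(X)=\emptyset$.
\end{main}

No genericity or transitivity is assumed.

\begin{corollary}\label{c.top}
If the Euler characteristic of $M$ is nonzero, then no vector field on $M$ is robustly expansive in any of the four senses. If $d=3$, the robustly expansive vector fields are exactly the Anosov ones.
\end{corollary}

The second theorem shows how much depends on robustness.

\begin{main}\label{m.exist}
Every closed orientable three-manifold carries a $C^\infty$ Komuro expansive vector field.
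\end{main}

These vector fields have finitely many singularities, which are in general not hyperbolic. The construction does not cover non-orientable manifolds or higher dimensions.

\subsection{Application to star flows and generic flows}

A vector field is a \emph{star} vector field if all singularities and periodic orbits of all $C^1$ nearby vector fields are hyperbolic. Let $\cS$ be the open set of star vector fields with at least one singularity. By \cite{PYYZ}, an open and dense subset of $\cS$ is Komuro expansive on the chain recurrent set. On the whole manifold the opposite is true.

\begin{main}\label{m.star}
There is a $C^1$ open and dense subset of $\cS$ whose elements are not expansive on $M$ in any of the four senses.
\end{main}

Arbieto \cite{Arb} proved that generic expansive diffeomorphisms satisfy Axiom~A, and Senos \cite{Se} treated BW-expansive flows. We obtain the version that allows singularities.

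\begin{main}\label{m.generic}
There is a residual set $\cR\subset\xX^1(M)$ such that every Komuro expansive $X\in\cR$ has no singularities and satisfies Axiom~A and the no-cycle condition.
\end{main}

\section{Preliminaries}

A single obstruction will rule out all four forms of expansivity.

\begin{definition}
A vector field $Y$ has \emph{tight pairs} if there is $\vep_0>0$ with the following property. For every $\delta>0$ there are a regular point $z$ and a point $y\notin f_{[-\vep_0,\vep_0]}(z)$ such that
\[
d(f_t(z),f_t(y))\le\delta\,|Y(f_t(z))|\qquad\text{for all }t\in\RR .
\]
\end{definition}

Such a vector field is neither kinematic nor rescaling expansive. Hence it is not Komuro or BW-expansive either.

We need two standard perturbation lemmas. The first is a form of Franks' lemma \cite{Fr}. We include the proof because the constant must not depend on the speed of the flow.

\begin{lemma}\label{l.franks}
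Given $K,\tau>0$, there is $C>0$ with the following property. Let $Y$ be smooth with $\|Y\|_{C^1}\le K$, let $f_{[0,\tau]}(x)$ be an embedded regular arc, and let $R$ be an automorphism of $N(x)$ with $\|R-I\|\le 1/2$. Then there is a smooth vector field $Y'$ such that:
\begin{itemize}
\item $\|Y'-Y\|_{C^1}\le C\|R-I\|$;
\item $Y'=Y$ on the arc, and outside an arbitrarily small neighborhood of $f_{[\tau/4,3\tau/4]}(x)$;
\item the time-$\tau$ linear Poincar\'e map of $Y'$ at $x$ is $\psi_\tau\circ R$.
\end{itemize}
\end{lemma}

\begin{proof}
Extend $R$ to $T_xM$ by $RY(x)=Y(x)$. Let $\chi$ increase smoothly from $0$ to $1$, with $\chi'$ supported in $[\tau/4,3\tau/4]$. Put
\[
R_t=I+\chi(t)(R-I),\qquad B_t=Df_t\circ \dot R_tR_t^{-1}\circ (Df_t)^{-1}.
\]
Then $B_tY(f_t(x))=0$ and $\|B_t\|\le C_1\|R-I\|$, with $C_1=C_1(K,\tau)$. Fix a bump function $\beta$ equal to $1$ near $0$. For small $\rho>0$, define on a tubular neighborhood of the arc
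\[
Z(\exp_{f_t(x)}v)=\beta(|v|/\rho)\,B_tv,\qquad v\in N(f_t(x)),
\]
where vectors are moved by parallel transport. Along the arc, $Z=0$ and $\nabla Z=B_t$. Once $\rho$ is small enough, $\|Z\|_{C^1}\le C_2\sup_t\|B_t\|$ with $C_2$ depending only on $\beta$. The variational equation of $Y'=Y+Z$ along the arc has the solution $Df_t\circ R_t$.
\end{proof}

\begin{lemma}\label{l.holonomy}
Let $Y$ be smooth, let $S$ be a smooth closed transversal disc, and suppose that $f_{[-2\tau,0]}(S)$ is a flow box. There is $C>0$ with the following property. Let $h$ be a smooth diffeomorphism of $S$, supported in the interior and $C^1$ close to the identity. Then there is a smooth vector field $Y_h$, equal to $Y$ outside $f_{[-2\tau,-\tau]}(\supp h)$, whose orbit through $f_{-2\tau}(z)$ reaches $S$ at $h(z)$. Moreover $\|Y_h-Y\|_{C^1}\le C\|h-\id\|_{C^1}$.
\end{lemma}

\begin{proof}
Use coordinates $(z,t)$ in which $Y=\partial_t$. Put $h_t=\id+\chi(t)(h-\id)$, where $\chi$ increases from $0$ to $1$ inside $(-2\tau,-\tau)$, and take $Y_h=\partial_t+\dot h_t\circ h_t^{-1}$.
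\end{proof}

We say that two periodic orbits are \emph{$\delta$-parallel} if they admit orientation-preserving parametrizations by the circle whose uniform distance is less than $\delta$.

\begin{lemma}\label{l.periodic}
Suppose that $Y\in\xX^1(M)$ has a non-hyperbolic periodic orbit, and let $\delta>0$. Then $Y$ is a $C^1$ limit of vector fields with tight pairs. It is also a $C^1$ limit of vector fields with two distinct, $\delta$-parallel, hyperbolic periodic orbits.
\end{lemma}

\begin{proof}
The orbit $\gamma$ is a $C^2$ parametrized curve. After conjugating by a diffeomorphism that is $C^2$ close to the identity, we may assume that it is smooth. Approximate $Y$ by a smooth vector field that agrees with it on $\gamma$. By Lemma~\ref{l.franks}, we may arrange that some multiplier of $\gamma$ is a root of unity, say of order $k$.

Let $P$ be the return map to a small transversal disc, with $\gamma$ at the origin. Apply Lemma~\ref{l.holonomy} to a map $h$ that equals $DP(0)\circ P^{-1}$ near $0$ and is supported in a very small ball. This makes the return map linear near $0$. There is then an arbitrarily short segment $J$ of points of period $k$ whose $k$ iterates are disjoint. One more application of Lemma~\ref{l.holonomy} gives a $k$-th return map $G$ that preserves $J$. We choose it so that $G|_J$ has a hyperbolic repelling fixed point $a$ and a hyperbolic attracting fixed point $b$, with no fixed point between them.

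Fix $z\in(a,b)$. Points of $J$ near $z$ converge to $a$ and to $b$ at a uniform exponential rate. So $\sum_{j\in\ZZ}|G^j(y)-G^j(z)|\to0$ as $y\to z$ in $J$. Since the return time is Lipschitz, $\sup_t d(f_t(y),f_t(z))\to0$. The speed is bounded below on the compact saturation of $J$, so there are tight pairs.

If $J$ is short, the orbits of $a$ and $b$ are $\delta$-parallel. Lemma~\ref{l.franks} makes them hyperbolic without moving them.
\end{proof}

A \emph{trapping region} is a compact domain with smooth boundary along which the vector field points strictly inward. We call a compact invariant set \emph{partially hyperbolic} if the tangent flow has a dominated splitting $E\oplus F$ over it, where both bundles are nonzero and $E$ is uniformly contracted. On such a set the vector field lies in $F$, because it stays bounded under backward iteration. The set is \emph{sectional hyperbolic} if, in addition, the area of every $2$-plane in $F$ is uniformly expanded. A sectional hyperbolic set without singularities is hyperbolic.

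We use the following known results.

\begin{theorem}\label{t.known}
\leavevmode
\begin{enumerate}
\item \textup{(\cite{MP,BC})} For a $C^1$ generic vector field and a generic point $x\in M$, the set $\omega(x)$ is a chain recurrence class with a neighborhood basis of trapping regions. In particular it is Lyapunov stable.
\item \textup{(\cite{SGW})} For a $C^1$ generic star vector field, every Lyapunov stable chain recurrence class that is not a single singularity or periodic orbit is sectional hyperbolic.
\item \textup{(\cite{GW})} A star vector field without singularities satisfies Axiom~A and the no-cycle condition.
\end{enumerate}
\end{theorem}

\section{Stable and unstable discs along wandering orbits}

\subsection{Connecting points}

Let $U$ be a trapping region for $X$ whose maximal invariant set is partially hyperbolic. Suppose that the forward orbit of $x$ enters the interior of $U$. We recall what the stable manifold theorem gives in this situation; see \cite{HPS} and \cite{AM}.

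For $(Y,z)$ near $(X,x)$ there is a subspace $E^s(z)\subset T_zM$ of dimension $\dim E$. It consists of the vectors whose forward iterates eventually stay in a cone around $E$. It is invariant and exponentially contracted, and it depends only on the tangent flow along the forward orbit of $z$. It is tangent to a $C^1$ disc $W^{ss}(z)$ through $z$, which varies continuously with $(Y,z)$ in the $C^1$ topology. For a suitable $T>0$, and once the orbit is near the invariant set, $f_T$ multiplies distances in the images of these discs by a factor less than $1$. This factor is also less than the one by which $Df_T$ multiplies any vector in a cone around $F$.

If $X(x)\notin E^s(x)$, then for $(Y,z)$ near $(X,x)$ the vector $Y(f_t(z))=Df_tY(z)$ enters the cone around $F$ after a bounded time. Hence, with a locally uniform constant $C$,
\begin{equation}\label{e.scaled}
d(f_t(y),f_t(z))\le C\,d(y,z)\,|Y(f_t(z))|\qquad\text{for } y\in W^{ss}(z),\ t\ge0 .
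\end{equation}
The corresponding objects for the reversed flow are denoted by $E^u(z)$ and $W^{uu}(z)$.

\begin{definition}
A point $x$ is a \emph{connecting point} of $X$ if there are trapping regions $U^+$ for $X$ and $U^-$ for $-X$ such that:
\begin{enumerate}
\item their maximal invariant sets are partially hyperbolic for $X$ and for $-X$, respectively;
\item $x\notin U^+\cup U^-$, and $f_{\pm t}(x)$ lies in the interior of $U^\pm$ for large $t$;
\item $X(x)\notin E^s(x)\cup E^u(x)$.
\end{enumerate}
We then write $N^s(x)$ and $N^u(x)$ for the projections of $E^s(x)$ and $E^u(x)$ to $N(x)$.
\end{definition}

Being a connecting point is an open condition on $(X,x)$, and connecting points are wandering. The spaces $N^s$ and $N^u$ are nonzero, continuous and $\psi_t$-invariant. They need not span the normal space.

We say that a singularity is \emph{simple} if its eigenvalues are simple, and two of them have the same real part only when they are complex conjugate. Generically all singularities are simple.

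\begin{lemma}\label{l.dense}
For generic $X\in\cS$, a generic point $x\in M$ is a connecting point. Moreover, $U^\pm$ can be chosen disjoint from any given compact arc of the orbit of $x$.
\end{lemma}

\begin{proof}
Assume that all singularities are simple, and that Theorem~\ref{t.known}(1) and (2) hold for $X$ and $-X$. Let $x$ be a generic regular point and put $\Lambda=\omega(x)$. Then $\Lambda$ is sectional hyperbolic, a periodic sink, or a singular sink. In each case it is partially hyperbolic. For a singular sink, take for $E$ the real eigenspace with the smallest real part; it is a proper subspace because $d\ge3$. Partial hyperbolicity extends to the maximal invariant set of every small trapping region around $\Lambda$.

If $X(x)\in E^s(x)$, then $|X(f_t(x))|\to0$ at the rate of $E$. So $\Lambda$ is a singular sink and $x$ lies on its strong stable manifold. Such points form a meagre set, which we discard. We argue in the same way for $\alpha(x)$.

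It remains to show that $x\notin\CR(X)$, since then every compact arc of its orbit misses all small trapping regions around $\omega(x)$ and $\alpha(x)$. Suppose that $x\in\CR(X)$. Then $x\in\Lambda=\alpha(x)$, so $\Lambda$ is Lyapunov stable for $-X$. Therefore $\Lambda$ contains every point whose forward orbit accumulates on $\Lambda$.

If $\Lambda$ contains a singularity $\sigma$, then it contains the strong stable manifold of $\sigma$ tangent to $E$. At a regular point of that manifold $X$ lies in $E$. This is impossible, because $X$ lies in $F$ on $\Lambda$. If $\Lambda$ contains no singularity, then it is a hyperbolic attractor that contains its basin. So it is open and closed, and $\Lambda=M$. This contradicts $\Sing(X)\ne\emptyset$.
\end{proof}

\subsection{From a tangency to tight pairs}

A single stable disc and a single unstable disc may be separated by a small perturbation when their dimensions are low. However, near a connecting point such discs pass through every point. This lets us make a tangency persistent.

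\begin{proposition}\label{p.tangency}
Let $Y$ be smooth, and let $x$ be a connecting point of $Y$ with $N^s(x)\cap N^u(x)\ne\{0\}$. Then every $C^1$ neighborhood of $Y$ contains a nonempty open set of vector fields with tight pairs.
\end{proposition}

\begin{proof}
Take a small transversal disc $S$ through $x$ and a flow box $f_{[-2\tau,0]}(S)$ disjoint from $U^+\cup U^-$. Since $x$ is wandering, we may assume that no orbit meets $S$ twice. For $z\in S$, identify $N(z)$ with $T_zS$ by projection along the flow direction. Choose coordinates $z=(z_1,z')\in\RR\times\RR^{d-2}$ on $S$ such that $x=0$ and $(1,0)\in N^s(0)\cap N^u(0)$. Near $0$ there are continuous vector fields
\[
(1,a^s(z))\in N^s(z),\qquad (1,a^u(z))\in N^u(z),\qquad a^s(0)=a^u(0)=0 .
\]

\smallskip\noindent\emph{Step 1: the perturbation.}
Fix a small $\vep>0$. Choose $\rho>0$ so small that $|a^s|,|a^u|<\vep/4$ on the disc $\Delta=\{z_1=0,\ |z'|\le\rho\}$. Let $\beta$ be a fixed bump function that equals $1$ on the ball of radius $2$ and is supported in the ball of radius $3$. Put
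\[
h(z)=\Big(z_1,\ z'+\frac{\vep}{\rho}\,\beta(z/\rho)\,z_1z'\Big).
\]
Then $\|h-\id\|_{C^1}\le C\vep$, with $C$ independent of $\rho$. So the vector field $Y_h$ of Lemma~\ref{l.holonomy} is as close to $Y$ as we wish.

The map $h$ fixes $\Delta$ pointwise, and the points of $\Delta$ are connecting points of $Y_h$. At $z\in\Delta$, the space $N^s(z)$ is unchanged, while $N^u(z)$ is replaced by its image under $Dh(z)$. For $Y_h$ these spaces therefore contain $(1,b^s(z))$ and $(1,b^u(z))$, where
\[
b^s(z)=a^s(z),\qquad b^u(z)=a^u(z)+\vep z'/\rho .
\]

\smallskip\noindent\emph{Step 2: a second intersection point.}
Let $Y'$ be near $Y_h$ and let $z\in\Delta$. Project neighborhoods of $z$ in $W^{ss}(z)$ and $W^{uu}(z)$ to $S$ along the flow of $Y'$. We obtain $C^1$ discs $D^s(Y',z)$ and $D^u(Y',z)$ in $S$, which vary continuously in the $C^1$ topology.

For $*=s,u$, write $D^*(Y',z)$ as a graph over $T_zD^*(Y_h,z)$. Take the curve that lies over the line spanned by $(1,b^*(z))$, and parametrize it by its first coordinate. It has the form
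\[
r\longmapsto z+r\,\big(1,\,b^*(Y',z,r)\big),
\]
where $b^*$ is continuous in all its variables and $b^*(Y_h,z,0)=b^*(z)$. Hence there are a neighborhood $\cV$ of $Y_h$ and $r_1>0$ such that
\[
\big|b^u(Y',z,r)-b^s(Y',z,r)-\vep z'/\rho\big|<\vep
\]
for $Y'\in\cV$, $z\in\Delta$ and $0<r<r_1$. Thus $z'\mapsto z'-\frac\rho\vep(b^u-b^s)$ maps $\Delta$ into itself. By Brouwer's theorem, there is $z\in\Delta$ at which $b^u=b^s$. The point $y=z+r(1,b^s(Y',z,r))$ belongs to $D^s(Y',z)\cap D^u(Y',z)$ and is different from $z$.

\smallskip\noindent\emph{Step 3: the pair is tight.}
We have $y=f_{t^+}(y^+)$ with $y^+\in W^{ss}(z)$ and $|t^+|+d(y^+,z)\le Cr$. Since $Y'$ is Lipschitz,
\[
d(f_t(y),f_t(y^+))\le C|t^+|\,|Y'(f_t(y^+))| .
\]
By \eqref{e.scaled} we also have $|Y'(f_t(y^+))|\le C|Y'(f_t(z))|$ for $t\ge 0$. Using \eqref{e.scaled} again, we get $d(f_t(y),f_t(z))\le Cr|Y'(f_t(z))|$ for $t\ge0$. The unstable disc gives the same bound for $t\le0$. The constants do not depend on $r$, which is arbitrarily small. Finally, $y$ and $z$ are distinct points of the transversal $S$, so $y\notin f_{[-\vep_0,\vep_0]}(z)$ for a fixed $\vep_0>0$.
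\end{proof}

\section{Passages near a singularity}

Let $\sigma$ be a simple hyperbolic singularity of $X$, and put $A=DX(\sigma)$. We work in a chart around $\sigma$, with a metric that is Euclidean in this chart. We choose it so that the real eigenspaces of $A$, which have dimension one or two, are orthogonal, and $e^{tA}$ is a similarity on each of them. Let $E^-$ and $E^+$ be the eigenspaces with the smallest and the largest real part, $\lambda^-$ and $\lambda^+$. They are distinct because $d\ge3$. The signs of $\lambda^\pm$ play no role, so $\sigma$ may also be a sink or a source.

\subsection{The linear passage}

Consider finitely many isomorphisms $L_j$ of $\RR^d$ and nonzero vectors $u_j$ with $L_ju_j=u_{j+1}$. Let $\Psi_j:u_j^\perp\to u_{j+1}^\perp$ be $L_j$ followed by the orthogonal projection. An \emph{$\vep$-chain} is a sequence of lines $\ell_j\subset u_j^\perp$ such that
\[
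\angle(\ell_j,\Psi_j^{-1}\ell_{j+1})<\vep\qquad\text{for every } j.
\]
All our maps $L_j$ will be equal or close to $e^A$. So reversing time only multiplies $\vep$ by a constant.

Chains of a fixed length are stable in the following sense. Suppose that the maps $L_j$, the directions of the vectors $u_j$, and the two end lines are moved slightly. Then an $\vep$-chain gives a $2\vep$-chain for the new data, obtained by projecting the intermediate lines. By compactness, the allowed size of the change depends only on $A$, $\vep$ and the length.

\begin{lemma}\label{l.half}
For every $\vep>0$ there is $k\geq 1$ with the following property. Let $\xi\in E^-\setminus\{0\}$, $L_j=e^A$, and $u_j=e^{jA}\xi$ for $0\le j\le k$. Then every line in $u_0^\perp$ is joined to every line in $E^+\subset u_k^\perp$ by an $\vep$-chain.
\end{lemma}

\begin{proof}
The orthogonal splitting $u_j^\perp=E^+\oplus E_j'$ is preserved by the maps $\Psi_j$. On $E^+$ they are similarities of ratio $e^{\lambda^+}$. On $E'_j$ their norm is at most $e^{\lambda'}$, where $\lambda'<\lambda^+$ is the second largest real part of an eigenvalue.

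In the first step, turn the given line by less than $\vep$ so that its angle with $E_0'$ is at least $\vep/2$. After a number of iterates that depends only on $\vep$ and $A$, it makes an angle less than $\vep$ with $E^+$. One more step puts it in $E^+$. The maps $\Psi_j$ act isometrically on the lines of $E^+$. So $\lceil\pi/\vep\rceil$ further steps suffice to reach any prescribed line of $E^+$.
\end{proof}

The next lemma is the heart of the proof of Theorem~\ref{m.robust}.

\begin{lemma}\label{l.passage}
Let $u=\xi+\eta$, with $\xi\in E^-\setminus\{0\}$ and $\eta\in E^+\setminus\{0\}$. Put $L_j=e^A$ and $u_j=e^{jA}u$. For every $\vep>0$ there is $n\ge 1$ such that every line in $u_{-n}^\perp$ is joined to every line in $u_n^\perp$ by an $\vep$-chain.
\end{lemma}

\begin{proof}
Write $\xi_j=e^{jA}\xi$ and $\eta_j=e^{jA}\eta$. Since $\xi_j+\eta_j=u_j$, the projections of $\xi_j$ and $\eta_j$ to $u_j^\perp$ are opposite nonzero vectors. They span a line $m_j$, and $\Psi_jm_j=m_{j+1}$.

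Take $k$ from Lemma~\ref{l.half} for $\vep/2$. As $j\to-\infty$ we have $|\eta_j|/|\xi_j|\to0$. Hence the angle between $u_j$ and $\xi_j$ tends to zero, and so does the angle between $m_j$ and $E^+$. By the stability of chains, for large $n$ every line in $u_{-n}^\perp$ is joined to $m_{-n+k}$ by an $\vep$-chain.

As $j\to+\infty$, the angle between $u_j$ and $\eta_j$ tends to zero, and so does the angle between $m_j$ and $E^-$. Apply the preceding argument to $-A$. It gives $k'$ such that, for large $n$, the line $m_{n-k'}$ is joined to every line in $u_n^\perp$ by an $\vep$-chain. Between the times $-n+k$ and $n-k'$ we follow the lines $m_j$.
\end{proof}

\begin{remark}
At a saddle, a displacement in the direction $m_j$ advances the unstable coordinate in time and leaves the stable coordinate fixed. It changes the passage time while barely moving the entrance and exit points. Pairs of orbits with different passage times are what \cite[Section~4]{PYYZ} has to control. The passages of Lemma~\ref{l.passage} do not occur there, because a multi-singular hyperbolic set meets the strong stable or the strong unstable manifold of $\sigma$ only at $\sigma$. The same line is used to exclude dominated splittings in \cite{LGW} and \cite[Section~2]{CLYZ}; compare also \cite{Vi}. The additional point here is that \emph{every} line can be steered through it.
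\end{remark}

\subsection{Creating a tangency}

\begin{proposition}\label{p.main}
Every nonempty open set $\cU\subset\cS$ contains a nonempty open set of vector fields with tight pairs.
\end{proposition}

\begin{proof}
Take $X\in\cU$ as in Lemma~\ref{l.dense}, with a simple singularity $\sigma$. Let $C$ be the constant of Lemma~\ref{l.franks} for $\tau=1$ and $K=\|X\|_{C^1}+1$. Choose $\vep\in(0,1/4)$ such that the ball of radius $3C\vep$ around $X$ lies in $\cU$. Fix $u$ and $n$ as in Lemma~\ref{l.passage}.

Since $A$ is invertible, every neighborhood of $\sigma$ contains a nonempty open set on which the direction of $X$ is as close to that of $u$ as we wish. For $x$ near $\sigma$ and $|j|\le n$, the derivative of $f_1$ at $f_j(x)$ is close to $e^A$, and $X(f_j(x))=Df_jX(x)$. So Lemma~\ref{l.dense} provides a connecting point $x$ for which the data
\[
L_j=Df_1(f_j(x)),\qquad u_j=X(f_j(x)),\qquad |j|\le n,
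\]
are as close as we wish to the data of Lemma~\ref{l.passage}, up to the lengths of the $u_j$. We take $U^\pm$ disjoint from $f_{[-n,n]}(x)$. All these conditions are open. They therefore hold for a smooth vector field $Y$ with $\|Y-X\|_{C^1}<\min\{1,C\vep\}$, whose flow we now use.

Write $x_j=f_j(x)$, and choose lines $\ell_{-n}\subset N^u(x_{-n})$ and $\ell_n\subset N^s(x_n)$. By Lemma~\ref{l.passage} and stability, they are joined by a $2\vep$-chain of lines $\ell_j\subset N(x_j)$. For $-n\le j<n$, let $R_j$ be a rotation of $N(x_j)$ with $\|R_j-I\|<2\vep$ and $\psi_1R_j\ell_j=\ell_{j+1}$.

Apply Lemma~\ref{l.franks} to each arc $f_{[0,1]}(x_j)$. Since $x$ is wandering, we can take the supports pairwise disjoint, disjoint from $U^\pm$, and disjoint from the rest of the orbit of $x$. We obtain a smooth vector field $Y_1\in\cU$ for which $x$ has the same orbit and is still a connecting point. The spaces $N^u(x_{-n})$ and $N^s(x_n)$ have not changed, and the linear Poincar\'e flow of $Y_1$ maps $\ell_{-n}$ to $\ell_n$. Hence $N^s(x)\cap N^u(x)\ne\{0\}$ for $Y_1$, and Proposition~\ref{p.tangency} applies.
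\end{proof}

\section{Robust expansivity: proof of Theorem~\ref{m.robust}}

Once singularities have been excluded, we will use the following lemma; compare \cite{Ar16}.

\begin{lemma}\label{l.axiomA}
Let $Y$ be a vector field without singularities whose non-wandering set $\Omega$ is hyperbolic. If $Y$ is kinematic expansive, then it is BW-expansive.
\end{lemma}

\begin{proof}
It suffices to prove Komuro expansivity. Suppose that $d(f_t(x),f_{\theta(t)}(y))<\delta$ for all $t$, with $\delta$ small and $\theta(0)=0$. For $j\in\ZZ$, let $y_j=f_{t_j}(y)$ be the point where the orbit of $y$ crosses the normal disc at $f_j(x)$ near time $\theta(j)$. Put $d_j=d(f_j(x),y_j)$. Then $y_{j+1}$ is the image of $y_j$ under the holonomy between consecutive normal discs, and
\[
d_j\le C\delta,\qquad |t_0|\le C\delta,\qquad |t_{j+1}-t_j-1|\le Cd_j .
\]

Fix a neighborhood $V$ of $\Omega$ on which the stable and unstable cone fields are defined and invariant. Let $[j_1,j_2]$ be an interval, possibly unbounded, on which $f_j(x)\in V$. If the unstable component of $y_j$ is at least as large as the stable one, it remains so and grows exponentially until time $j_2$. Otherwise the stable component grows exponentially backward until time $j_1$. So
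\[
d_j\le C\delta\,(\lambda^{j-j_1}+\lambda^{j_2-j})
\]
for a fixed $\lambda<1$.

The number of integers $j$ with $f_j(x)\notin V$ is bounded independently of $x$. Hence $\sum_jd_j\le C\delta$, and $|t_j-j|\le C\delta$ for all $j$. It follows that $d(f_t(x),f_t(y))\le C\delta$ for all $t$. Kinematic expansivity finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{m.robust}]
If $X$ is quasi-Anosov, then all nearby vector fields are nonsingular and BW-expansive \cite{MSS}. So (4) implies (1), (2) and (3).

Assume now that one of (1), (2), (3) holds, on an open neighborhood $\cU$ of $X$. No element of $\cU$ has tight pairs. By Lemma~\ref{l.periodic}, all periodic orbits of all elements of $\cU$ are hyperbolic.

Suppose that some element of $\cU$ has a singularity. A small change of the linear part makes this singularity hyperbolic. A further perturbation keeps it and makes all singularities hyperbolic. The resulting vector field belongs to $\cU\cap\cS$, which contradicts Proposition~\ref{p.main}.

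So $\cU$ consists of star vector fields without singularities. They satisfy Axiom~A by Theorem~\ref{t.known}(3). Each of them is BW-expansive: in cases (1) and (3) because there are no singularities, and in case (2) by Lemma~\ref{l.axiomA}. By \cite{MSS}, $X$ is quasi-Anosov.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{c.top}]
The first statement follows from the Poincar\'e--Hopf theorem. For the second, note that Anosov vector fields are quasi-Anosov. Conversely, let $X$ be quasi-Anosov with $d=3$. As we have seen, it satisfies Axiom~A. Suppose that it has a periodic sink. A wandering point in the basin lies on the unstable set of a basic set that is not a sink. So it carries a nonzero normal vector that is bounded in both time directions, which is impossible. Sources are excluded in the same way.

Hence all basic sets have a one-dimensional stable bundle. A linear cocycle over a compact base that has no nonzero bounded orbit, and has the same stable dimension over all minimal sets, is hyperbolic \cite{SS}. So $\psi_t$ is hyperbolic over $M$, and $X$ is Anosov \cite{Do}.
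\end{proof}

\section{Existence in dimension three: proof of Theorem~\ref{m.exist}}

We first describe a model flow on $S^3$. The idea of compactifying the geodesic flow of a hyperbolic sphere with three punctures is Artigue's \cite{Ar15}. We give the construction in full, because we need a further property: the model leaves invariant the $1$-skeleton of a standardly embedded tetrahedron. Alexander's branched coverings \cite{Al} then carry the flow to every orientable three-manifold.

\subsection{The model flow}

Tile the hyperbolic plane $\HH^2$ by reflections in the sides of a triangle whose three angles are $\pi/4$. The sides of the tiling form complete geodesics, which we call \emph{mirrors}. Let $P$ be the set of vertices, and let $\Gamma$ be the orientation-preserving subgroup of the reflection group. The quotient $\Sigma=\Gamma\backslash\HH^2$ is the double of the triangle, a sphere with three cone points. The group $\Gamma$ acts freely and cocompactly on $T^1\HH^2$. Put
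\[
Q^\circ=\Gamma\backslash T^1(\HH^2\setminus P).
\]

Near a vertex, use polar coordinates $(\rho,\varphi)$, and let $\alpha$ be the angle from $\partial_\rho$ to a given unit vector. The geodesic equations are
\[
\dot\rho=\cos\alpha,\qquad \dot\varphi=\frac{\sin\alpha}{\sinh\rho},\qquad \dot\alpha=-\coth\rho\,\sin\alpha .
\]
Multiply the geodesic vector field on $Q^\circ$ by a smooth positive function that equals $\sinh\rho$ near each cone point. In the coordinates $Z=\tanh(\rho/2)e^{4i\varphi}$ and $\alpha$, the result is
\begin{equation}\label{e.model}
\dot Z=(\cos\alpha+4i\sin\alpha)Z,\qquad \dot\alpha=-\frac{1+|Z|^2}{1-|Z|^2}\,\sin\alpha .
\end{equation}
Add the circle $\{Z=0\}$ at each of the three cone points. We obtain a closed smooth manifold $Q$, with a continuous projection to $\Sigma$ and a smooth vector field $X_0$.

Each added circle is invariant. It consists of two singularities, at $\alpha=0$ and $\alpha=\pi$, and two regular orbits. There are no other singularities. The orbits in $Q^\circ$ are the images of the maximal oriented geodesic segments of $\HH^2\setminus P$. Each such segment has two endpoints in $P\cup\partial\HH^2$.

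The three sides of the triangle, each with its two orientations, give six orbits that join singularities. Let $\cG$ be the union of these six orbits and the three circles. It is a finite invariant graph.

\subsection{An invariant tetrahedron}

\begin{lemma}\label{l.tetra}
There are an invariant subgraph $\cT\subset\cG$ and a homeomorphism from $Q$ to the double of a tetrahedron that sends $\cT$ onto the $1$-skeleton. The four vertices of the tetrahedron are singularities of $X_0$.
\end{lemma}

\begin{proof}
The Riemann mapping theorem and Schwarz reflection give a conformal identification $\zeta:\Sigma\to\CC\cup\{\infty\}$. It sends the cone points to $0,1,\infty$ and the three sides to the real axis. To a point $(z,w)\in S^3\subset\CC^2$ with $zw(z-w)\ne0$, assign the direction of the tangent vector
\[
w\,\zeta(\zeta-1)\,\partial_\zeta\qquad\text{at the point }\zeta=z/w .
\]
Multiplying $(z,w)$ by $e^{is}$ fixes $\zeta$ and turns this direction by the angle $s$. So the assignment is a continuous bijection onto $Q^\circ$.

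Near a cone point, $\omega=\tanh^4(\rho/2)e^{4i\varphi}$ is a holomorphic coordinate on $\Sigma$, and $\alpha$ is the argument of $d\omega/\omega$ evaluated on the vector. The coordinate $\omega$ is a nonvanishing holomorphic multiple of $\zeta$, of $\zeta-1$, or of $1/\zeta$. Hence, as $\zeta$ tends to $0$, $1$ or $\infty$, the angle $\alpha$ tends to $\arg(-w)$, $\arg w$ or $\arg(-z)$, respectively. So the assignment extends to a homeomorphism $S^3\to Q$.

Under this homeomorphism the added circles are $\{z=0\}$, $\{z=w\}$ and $\{w=0\}$. The six side orbits and the six singularities form the circle $S^3\cap\RR^2$. Put
\[
\cT=(S^3\cap\RR^2)\ \cup\ \{(e^{is},0):0\le s\le\pi\}\ \cup\ \{(0,e^{is}):0\le s\le\pi\}.
\]
This is a union of orbits. Consider the two discs in $S^3$
\[
D_1=\{\im z\ge0,\ \im w=0\},\qquad D_2=\{\im z=0,\ \im w\ge0\},
\]
whose common boundary is $S^3\cap\RR^2$. The first half circle in $\cT$ is a chord of $D_1$ joining the points $(\pm1,0)$. The second is a chord of $D_2$ joining the points $(0,\pm1)$. These two pairs of points alternate on the boundary circle. So $\cT$ divides the sphere $D_1\cup D_2$ into four triangles, as on the boundary of a tetrahedron.

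Finally, reparametrize the polar angle in the plane $(\im z,\im w)$ so that the two positive half-axes become opposite. This is a homeomorphism of $S^3$ that sends $D_1\cup D_2$ to an equator. Hence this sphere bounds a ball on each side.
\end{proof}

\subsection{Lifting the flow}

\begin{lemma}\label{l.lift}
Let $M$ be a closed orientable three-manifold. There are a continuous finite-to-one map $\pi:M\to Q$ and a $C^\infty$ vector field $X$ on $M$ such that:
\begin{enumerate}
\item $\pi$ is a covering over $Q\setminus\cT$;
\item $\Sing(X)=\pi^{-1}(\Sing(X_0))$;
\item for every regular point $x$, the path $t\mapsto\pi(f_t(x))$ is the $X_0$-orbit of $\pi(x)$, reparametrized by an increasing homeomorphism of $\RR$.
\end{enumerate}
\end{lemma}

\begin{proof}
We recall Alexander's construction. Take the barycentric subdivision of a triangulation of $M$. Label each vertex by the dimension of the simplex of which it is the barycenter, so that every tetrahedron carries the labels $0,1,2,3$. View $Q$ as the double of a labelled tetrahedron, by Lemma~\ref{l.tetra}. Map each tetrahedron of $M$ affinely onto one of the two halves of $Q$, preserving the labels, and choose the half for which orientation is preserved. Adjacent tetrahedra go to different halves. The resulting map $\pi$ is a covering over $Q\setminus\cT$, and a cyclic branched covering near each open edge.

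Let $F=\pi^{-1}(\Sing(X_0))$, a finite set. We define a smooth structure on $M\setminus F$ for which $X_0$ lifts smoothly. Over $Q\setminus\cT$ we pull back the smooth structure of $Q$.

Let $e\subset\cT$ be a regular orbit. It is properly embedded in $Q\setminus\Sing(X_0)$. Choose a small transversal disc with a complex coordinate $v$, centered on $e$. Flowing this disc gives coordinates $(v,t)$ on a neighborhood $\{|v|<\kappa(t)\}$ of $e$, for some positive continuous function $\kappa$, and there $X_0=\partial_t$. We take these neighborhoods pairwise disjoint, and meeting $\cT$ only in their cores. Each component of the preimage of such a neighborhood is a cyclic branched cover, of some degree $k$. On it we use the coordinates $(v^{1/k},t)$. They are compatible with the structure already defined, and in them the lift of $X_0$ is $\partial_t$.

We now have a smooth structure on $M\setminus F$ and a smooth nowhere vanishing lift $V$ of $X_0$. It is complete, because $\pi$ is proper. Homeomorphic smooth three-manifolds are diffeomorphic \cite{Mo,Mu}. So a homeomorphism of $M\setminus F$ carries this structure to the original one. It permutes the ends, and hence extends to a homeomorphism of $M$. After composing $\pi$ with its inverse, we may assume that $V$ is smooth for the original structure.

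Let $(\chi_j)$ be a locally finite partition of unity on $M\setminus F$ with compact supports. Choose $c_j>0$ with $\|c_j\chi_jV\|_{C^j}\le2^{-j}$, and put $X=\sum_jc_j\chi_jV$. This is a $C^\infty$ vector field on $M$ that vanishes exactly on $F$. On $M\setminus F$, the vector fields $X$ and $V$ are complete and positively proportional. This gives (3).
\end{proof}

\subsection{Expansivity}

Let $\bar d$ be the Sasaki distance on $T^1\HH^2$. The geodesic flow has unit speed for it, and the projection to $\HH^2$ does not increase distances. Let $\cL\subset T^1\HH^2$ be the set of vectors tangent to mirrors. It is the lift of finitely many closed orbits in $\Gamma\backslash T^1\HH^2$. Fix $r_0>0$ such that:
\begin{enumerate}
\item[(a)] $\bar d(v,gv)\ge r_0$ for all $v\in T^1\HH^2$ and $g\in\Gamma\setminus\{\id\}$;
\item[(b)] distinct vertices are at distance at least $r_0$, and a vertex within distance $r_0$ of a mirror lies on that mirror;
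\item[(c)] distinct components of $\cL$ have disjoint $r_0$-neighborhoods.
\end{enumerate}
Put $r=r_0/100$, and let $B\subset\HH^2$ be the open $r$-neighborhood of $P$. Let $K\subset Q^\circ$ be the image of the set of vectors $v$ that are based outside $B$ and satisfy $\bar d(v,\cL)\ge r_0/2$. The set $K$ is compact and disjoint from $\cG$.

\begin{lemma}\label{l.isolated}
Every orbit of $X_0$ that is not contained in $\cG$ meets $K$.
\end{lemma}

\begin{proof}
Consider a maximal geodesic segment of $\HH^2\setminus P$ whose orbit misses $K$. Each of its points is within length $2r$, along the segment, of a point outside $B$. So all its unit tangent vectors are at distance less than $r_0/2+2r<r_0$ from $\cL$. By (c), the segment follows a single mirror. By (b), each of its endpoints is a vertex on this mirror or an ideal endpoint of it. So the segment lies in the mirror. It is therefore a side of the tiling, and its orbit lies in $\cG$.
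\end{proof}

The next lemma is the entrance and exit comparison. Two orbits may spend unrelated times near the singularities. We show that this does not affect their relative position after they leave.

\begin{lemma}\label{l.follow}
For every $\kappa\in(0,r)$ there is $\delta_1>0$ with the following property. Let $p(t)$ and $q(t)$ be orbits of $X_0$ in $Q^\circ$, each reparametrized by an increasing homeomorphism of $\RR$. Suppose that $p(0)\in K$ and that $d(p(t),q(t))<\delta_1$ in $Q$ for all $t$. Then $q(0)$ is obtained from $p(0)$ by the geodesic flow, in a time of absolute value at most $\kappa$.
\end{lemma}

\begin{proof}
By uniform continuity, we can choose $\delta_1$ such that the following holds for any two $\delta_1$-close points of $Q$. Their base points in $\Sigma$ are $r$-close. Moreover, if the first is based outside the image of $B$, then they are $\kappa$-close in $\Gamma\backslash T^1\HH^2$.

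Choose continuous lifts $\tilde p(t),\tilde q(t)\in T^1\HH^2$ with $\bar d(\tilde p(0),\tilde q(0))<\kappa$. We claim that
\begin{equation}\label{e.follow}
\bar d(\tilde p(t),\tilde q(t))<r_0/2\qquad\text{for all }t\in\RR .
\end{equation}
By symmetry we consider only $t>0$. Suppose that $t_1>0$ is the first time at which the distance equals $r_0/2$. Let $I$ be the set of $t\in[0,t_1]$ for which $\tilde p(t)$ is based outside $B$. It is closed and contains $0$.

For $t\in I$, some $g\in\Gamma$ satisfies $\bar d(\tilde p(t),g\tilde q(t))<\kappa$. Then $\bar d(\tilde q(t),g\tilde q(t))<r_0/2+\kappa<r_0$, so $g=\id$ by (a). Thus the distance is less than $\kappa$ on $I$, and $t_2=\max I$ is smaller than $t_1$.

During $(t_2,t_1]$, both base points stay within $2r$ of $P$. By (b), each of them stays in a single disc of radius $2r$. So each lift moves by at most $4r$ along the geodesic flow, however long the passage takes for $X_0$. Hence
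\[
\bar d(\tilde p(t_1),\tilde q(t_1))\le\kappa+8r<r_0/2 .
\]
This contradiction proves \eqref{e.follow}.

The reparametrizations are onto. So, as $t\to+\infty$, the base points of $\tilde p(t)$ and $\tilde q(t)$ converge to the forward endpoints of their maximal segments. By \eqref{e.follow}, these endpoints are either the same ideal point, or two vertices at distance at most $r_0/2$. In the second case they coincide by (b). The same is true of the backward endpoints. Therefore $\tilde p(0)$ and $\tilde q(0)$ are tangent to the same oriented segment, at base points that are $\kappa$-close.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{m.exist}]
Take $\pi$ and $X$ from Lemma~\ref{l.lift}, and fix $\vep>0$. Suppose that $d(f_t(x),f_{\theta(t)}(y))<\delta$ for all $t$, where $\theta$ is an increasing homeomorphism of $\RR$. All conditions imposed on $\delta$ below depend only on $\vep$.

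First take $\delta$ smaller than the distance between $\pi^{-1}(K)$ and $\pi^{-1}(\cG)$. By Lemma~\ref{l.isolated}, either both $x$ and $y$ lie in $\pi^{-1}(\cG)$, or neither does.

\smallskip\noindent\emph{Case 1: both lie in $\pi^{-1}(\cG)$.}
This set is a finite graph whose vertices are the singularities and whose edges are regular orbits. Mark a point $m_e$ on each edge $e$. For small $\delta$, the $\delta$-ball around $m_e$ meets the graph only inside $f_{[-\vep,\vep]}(m_e)$. If $x\in e$, the required conclusion holds at the time $t_0$ for which $f_{t_0}(x)=m_e$. If $x$ is a singularity and $\delta$ is small, then the orbit of $y$ contains no marked point and no other singularity. So $y=x$.

\smallskip\noindent\emph{Case 2: neither lies in $\pi^{-1}(\cG)$.}
By Lemma~\ref{l.isolated}, there is $t_0$ such that $x'=f_{t_0}(x)\in\pi^{-1}(K)$. Put $y'=f_{\theta(t_0)}(y)$.

The map $\pi$ is a local homeomorphism near the compact set $\pi^{-1}(K)$. So it is injective on all balls of some fixed radius $r_2$ centered in this set. Reduce $\vep$ so that orbit arcs of duration $\vep$ have length less than $r_2$. By compactness, there is $\kappa\in(0,r)$ such that, for every $x''\in\pi^{-1}(K)$, the set $\pi(f_{[-\vep,\vep]}(x''))$ contains the geodesic flow arc of $\pi(x'')$ over $[-\kappa,\kappa]$.

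Take $\delta<r_2$ so small that $\pi$ sends $\delta$-close points to $\delta_1$-close points. By Lemma~\ref{l.follow}, $\pi(y')=\pi(f_s(x'))$ for some $|s|\le\vep$. Both $y'$ and $f_s(x')$ lie in the $r_2$-ball around $x'$, so they are equal. Thus $f_{\theta(t_0)}(y)\in f_{[t_0-\vep,t_0+\vep]}(x)$, and $X$ is Komuro expansive.
\end{proof}

\section{Application: star flows and generic flows}

\subsection{Proof of Theorem~\ref{m.star}}

Let $\cO$ be the interior of the set of vector fields in $\cS$ that have tight pairs. By Proposition~\ref{p.main}, $\cO$ is dense in $\cS$. Its elements are not expansive in any of the four senses. \qed

\subsection{Proof of Theorem~\ref{m.generic}}

We reduce to star flows by the Baire argument of \cite{Arb}; see also \cite{Se,WW}. For $k\ge1$, let $\cO_k$ be the set of vector fields with two distinct hyperbolic periodic orbits that are $1/k$-parallel. This set is open. Let $\cR$ be the set of vector fields whose singularities are all hyperbolic, and which lie neither on the boundary of any $\cO_k$ nor on the boundary of the set $\cO$ above. It is residual.

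Let $X\in\cR$ be Komuro expansive. Then $X\notin\cO_k$ for some $k$, and so $X\notin\overline{\cO_k}$. By Lemma~\ref{l.periodic}, no vector field near $X$ has a non-hyperbolic periodic orbit. Hence $X$ is a star vector field.

If $X$ had a singularity, it would belong to $\cS\subset\overline{\cO}$, and therefore to $\cO$. This contradicts Komuro expansivity. So $X$ has no singularities, and Theorem~\ref{t.known}(3) completes the proof. \qed

\end{document}
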